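\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\age}{\operatorname{age}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

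\title{Rational curves on Calabi--Yau manifolds with a reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a simply connected complex projective manifold with trivial canonical class contains a rational curve as soon as it has a nontrivial automorphism of finite order fixing a divisor pointwise. No assumption is made on the dimension, the Picard number, or the rest of the fixed locus. This answers a question of Druel and Lo Bianco on pairs with R-flat logarithmic tangent bundle in the case of Galois covers of rationally connected manifolds. If the automorphism has odd prime order $p$ and the quotient is smooth, then the manifold contains a uniruled divisor and is covered by images of the curve $y^2=x^p-1$.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $X$ be a complex projective manifold and let $D$ be a reduced simple normal crossing divisor on $X$. The bundle $T_X(-\log D)$ is called \emph{R-flat} if it becomes trivial under every morphism $\PP^1\to X$. When this holds and $-(K_X+D)$ is nef, Druel and Lo Bianco proved that $(X,D)$ is a toric fiber bundle over a projective manifold $T$ which has $K_T\equiv 0$ and no rational curves (\cite[Theorem 1.1]{DLB}). They ask whether $T$ must be an \'etale quotient of an abelian variety (\cite[Question 1.4]{DLB}). By the Beauville--Bogomolov decomposition, this is equivalent to the old conjecture that every simply connected projective manifold $Y$ with $K_Y\equiv0$ and $\dim Y>0$ contains a rational curve.

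The conjecture holds for K3 surfaces (\cite{MoriMukai}). The classical results in higher dimension start from a divisor which is nef but not ample, so they need the Picard number to be at least two. We refer to \cite{HBW,DF} for threefolds and to \cite{DFM} for elliptic fibrations. In this paper we start from a symmetry instead. By a \emph{reflection} we mean an automorphism of finite order, different from the identity, which fixes some prime divisor pointwise. The main result reads as follows.

\begin{thm}\label{thm:main}
Let $Y$ be a simply connected complex projective manifold with $K_Y\equiv0$. If $Y$ admits a reflection, then $Y$ contains a rational curve.
\end{thm}

\begin{rem}
The fixed locus may have further components of any dimension. The quotient is then singular, and its singularities need not be canonical. Most of the proof is spent on this case.
\end{rem}

We deduce a positive answer to the question of Druel and Lo Bianco for Galois covers of rationally connected manifolds.

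\begin{cor}\label{cor:toric}
Let $(X,D)$ be a reduced log smooth projective pair such that $-(K_X+D)$ is nef and $T_X(-\log D)$ is R-flat. Assume that there is a finite Galois morphism from $X$ onto a rationally connected projective manifold. Then $(X,D)$ is a toric fiber bundle over an \'etale quotient of an abelian variety.
\end{cor}

The Galois group is not required to preserve $D$. For $D=0$ the statement becomes the following.

\begin{cor}\label{cor:galois}
Let $T$ be a projective manifold with $K_T\equiv0$ which is a Galois cover of a rationally connected manifold. Then either $T$ contains a rational curve, or $T$ is an \'etale quotient of an abelian variety.
\end{cor}

When the quotient is smooth, our method gives more.

\begin{thm}\label{thm:smooth}
Let $Y$ be a projective manifold of dimension $n$ with trivial canonical bundle. Let $g$ be a reflection of odd prime order $p$ such that $Y/\langle g\rangle$ is smooth, and let $C_p$ be the smooth projective model of $y^2=x^p-1$.
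\begin{enumerate}
\item There is a dominant rational map $C_p\times W\dashrightarrow Y$ with $\dim W=n-1$.
\item If $Y$ is simply connected, then $Y$ contains a uniruled divisor.
\end{enumerate}
\end{thm}

The conjecture itself, and hence the question of Druel and Lo Bianco in full generality, is not settled here. Our argument says nothing about manifolds without automorphisms. It also leaves open the following intermediate case, in which the quotient is uniruled only because of its singularities (see \cite{KL} for such quotients).

\begin{question}
Let $Y$ be a simply connected projective manifold with $K_Y\equiv 0$, and let $G\subset\Aut(Y)$ be a finite group without reflections such that $Y/G$ is uniruled. Does $Y$ contain a rational curve?
\end{question}

\subsection*{Outline of the proof and earlier work}
Assume that $Y$ has a reflection of prime order $p$ but no rational curve. The canonical class of the quotient is not nef, so the quotient contains rational curves. Their preimages in $Y$ are cyclic covers of $\PP^1$, and we lower the number of branch points by letting them collide. For $p$ odd we end with a covering family of maps $f\colon C\to Y$ from a fixed curve with three branch points. This curve has genus $(p-1)/2$, but it behaves like an elliptic curve: it carries a $1$-form $\alpha$ such that $df/\alpha$ is holomorphic for each of our maps. These sections yield a nonzero symmetric tensor on $Y$, which the Bochner principle forbids.

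The singularities of the quotient are handled in two steps. We first work with curves having at most one stacky point, which is then removed by a base change. This creates new branch points. We get rid of them by degenerating the curve, and an inequality between ages controls the limit (Proposition \ref{prop:three}).

Several ingredients are not new. Bend-and-break for Deligne--Mumford stacks is due to Chen and Tseng \cite{CT}, and Lemma \ref{lemma:mori} is a variant of their argument. Colliding the points where a rational curve meets a divisor is a familiar device (see \cite{KeelMcKernan,Voisin}). In particular, Calabi--Yau double covers of $\PP^n$ are known to be covered by elliptic curves in this way, which is the model for the case $p=2$. Tensors built from tangent vectors to a family of curves also appear in the recent work on contact Fano manifolds \cite{OAI}. Special cases of Theorem \ref{thm:smooth}(1) are known for Fermat hypersurfaces \cite{SK} and for K3 surfaces \cite{GP}.

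\subsection*{Structure of the paper}
Section \ref{sec:notation} fixes the notation and recalls the standard results we use. In Section \ref{sec:tensors} we construct symmetric tensors from families of curves. Section \ref{sec:quotient} deals with rational curves on the quotient. In Section \ref{sec:preparation} we produce the curves to which Section \ref{sec:tensors} applies. The results stated above are proved in Section \ref{sec:proofs}.

\section{Notation and standard facts}\label{sec:notation}

\subsection{Conventions}
We work over $\mathbb{C}$, except in Lemma \ref{lemma:collision}(1) and in the proof of Lemma \ref{lemma:mori}. We use the following three facts without further comment (see \cite[Lemma 1.15, Proposition 1.43 and Corollary 1.44]{Debarre}).
\begin{itemize}
\item \emph{The rigidity lemma.} If $\Gamma$ and $C$ are complete irreducible curves, a morphism from $\Gamma\times C$ which contracts one curve $\Gamma\times\{c\}$ contracts all of them.
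\item Each component of the exceptional locus of a proper birational morphism onto a smooth variety is covered by contracted rational curves.
\item A rational map from a smooth variety to a projective variety without rational curves is a morphism.
\end{itemize}

\begin{fact}[{\cite{Kobayashi}}]\label{fact:kobayashi}
If $Y$ is a simply connected projective manifold with $K_Y\equiv0$, then $H^0(Y,\mathrm{S}^mT_Y)=0$ for all $m\ge1$.
\end{fact}

Indeed, such a tensor is parallel for a Ricci-flat K\"ahler metric. The holonomy is a product of standard representations of groups $\mathrm{SU}(k)$ with $k\ge2$ and $\mathrm{Sp}(k)$, and these have no nonconstant polynomial invariants.

\subsection{Quotient by a reflection}

\begin{setup}\label{setup}
Let $Y$ be a projective manifold of dimension $n$ with a nowhere vanishing $n$-form $\omega$, and let $g$ be a reflection of prime order $p$. Set $G:=\langle g\rangle$ and let $\pi\colon Y\to X:=Y/G$ be the quotient map. The fixed locus is smooth. We write it as $F\sqcup F'$, where $F$ is the union of its components of codimension one, and we set $B:=\pi(F)$.
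\end{setup}

Write $g^*\omega=\zeta\omega$. The determinant of $dg$ equals $\zeta$ at every fixed point. In particular $g$ acts by $\zeta$ on the normal bundle of $F$, so $\zeta\ne1$. The variety $X$ is $\mathbb{Q}$-factorial and klt, it is smooth away from $\pi(F')$, and
\begin{equation}\label{eq:canonical}
K_X\equiv-\Big(1-\frac1p\Big)B.
\end{equation}
Let $\cX$ be the smooth proper Deligne--Mumford stack obtained by gluing $[(Y\setminus F)/G]$ and $X\setminus\pi(F')$ along their common open subset. Its coarse space is $X$, and $K_\cX$ is the pull-back of $K_X$.

\subsection{Equivariant curves and their age}

\begin{defn}
In Setup \ref{setup}, a \emph{$G$-curve} is an equivariant morphism $f\colon C\to Y$, where $C$ is a smooth projective curve, possibly disconnected, with a generically free action of $G$ such that $C/G\cong\PP^1$. We call $f$ \emph{constant} if the induced map $\PP^1\to X$ is constant.

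Let $c\in C$ be a fixed point, and let $\zeta_c$ be the eigenvalue of $g$ on $T_cC$. Write the eigenvalues of $g$ on $T_{f(c)}Y$ as $\zeta_c^{w_1},\dots,\zeta_c^{w_n}$ with $0\le w_j<p$. We set
$$\age(c):=\frac1p\sum_jw_j,\qquad \codim(c):=\#\{j\,|\,w_j\ne0\},\qquad \age(f):=\sum_{c\in C^G}\age(c).$$
\end{defn}

Thus $\codim(c)$ is the codimension of the fixed locus at $f(c)$. Choose a coordinate $z$ at $c$ and a frame of $f^*T_Y$ in which the action is diagonal. The $j$-th component of an invariant section is then $z^{w_j}$ times a function of $z^p$. Since $\deg f^*T_Y=0$, the invariant direct image of $f^*T_Y$ on $\PP^1$ has degree $-\age(f)$. Writing $\chi^G$ for the Euler characteristic of the invariant part of cohomology, we get
\begin{equation}\label{eq:chi}
\chi^G(C,f^*T_Y)=n-\age(f).
\end{equation}
Equivariant deformations of $f$ have tangent space $H^0(C,f^*T_Y)^G$ and obstructions in $H^1(C,f^*T_Y)^G$. Hence each component through $f$ of the scheme $\Hom^G(C,Y)$ of equivariant morphisms has dimension at least $n-\age(f)$. If $C$ and its action move over a smooth base, the bound increases by the dimension of that base (compare \cite[Theorem II.1.7]{Kollar}).

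\begin{lemma}\label{lemma:age}
In Setup \ref{setup}, assume that $Y$ contains no rational curve, and let $f\colon C\to Y$ be a $G$-curve.
\begin{enumerate}
\item If $f$ is not constant, then $C$ is connected and has at least three fixed points. Every irreducible component $W$ of $\Hom^G(C,Y)$ is complete, and the evaluation map $W\to Y$ at any point of $C$ is finite.
\item In all cases, $\age(f)\ge\codim(c)$ for every fixed point $c\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cover of $\PP^1$ with at most two branch points has only rational components. This gives the first assertion. If $\Gamma$ is a smooth curve, every rational map $\Gamma\times C\dashrightarrow Y$ is a morphism, so $W$ is complete. The evaluation maps are finite by the rigidity lemma.

If $f$ is not constant, take $W$ through $f$. Evaluation at $c$ maps $W$ to the component of the fixed locus containing $f(c)$. Therefore $n-\age(f)\le\dim W\le n-\codim(c)$.

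If $f$ is constant and $c$ is a fixed point, then $C$ is connected and $f^*T_Y$ is the sum of $n$ trivial line bundles twisted by characters. Exactly $\codim(c)$ of these characters are nontrivial. Each of them contributes a positive amount to $\age(f)$. This amount is an integer, because it is minus the degree of a line bundle on $\PP^1$.
\end{proof}

\subsection{Twisted stable maps}

\begin{fact}[{\cite[Theorem 1.4.1]{AV}}]\label{fact:AV}
Let $\mathcal{M}$ be a proper tame Deligne--Mumford stack with projective coarse space $M$ over a noetherian base. The stack $\cK_{\gamma,N}(\mathcal{M})$ of $N$-pointed twisted stable maps of genus $\gamma$ and bounded degree is proper. It is quasi-finite over the corresponding stack of stable maps to $M$.
\end{fact}

The source of a twisted stable map can be stacky only at its nodes and marked points. For $\mathcal{M}=[Y/G]$, such a map amounts to an equivariant morphism $C\to Y$ from a nodal curve. The quotient $C/G$ is the coarse source, and the action is free except over its nodes and marked points.

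\begin{defn}
A \emph{twisted line} is a nonconstant one-pointed twisted stable map $h$ of genus zero to $\cX$ whose source is irreducible. We denote the marked point by $\infty$, and the induced map of coarse spaces by $\bar h\colon\PP^1\to X$.
\end{defn}

If $\infty$ is not stacky, set $u(h):=0$. If it is stacky, then near $\infty$ the map $h$ is the quotient of an equivariant germ of curve in $Y$ centered on $F'$. With the weights $w_j$ of this germ defined as above, set
$$u(h):=\sum_{w_j\ne0}(p-w_j).$$
In the stacky case we have
\begin{equation}\label{eq:u}
u(h)\ge2\qquad\text{and}\qquad u(h)\not\equiv0\pmod p,
\end{equation}
because $F'$ has codimension at least two and $\zeta\ne1$.

\begin{lemma}\label{lemma:dimension}
Let $h$ be a twisted line. The number
$$m(h):=-\deg\bar h^*K_X-2+\frac{u(h)}p$$
is an integer. The fiber through $h$ of the evaluation map $\cK_{0,1}(\cX)\to X$ has dimension at least $m(h)$ at $h$.
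\end{lemma}

\begin{proof}
Let $a$ and $c$ be the age and the codimension at $\infty$, both being zero if $\infty$ is not stacky. Then $c-a=u(h)/p$. The computation leading to \eqref{eq:chi} gives $\chi(h^*T_\cX)=n-\deg\bar h^*K_X-a$ (see also \cite[Section 7]{AGV}). The automorphism group of $(\PP^1,\infty)$ has dimension two, so $\cK_{0,1}(\cX)$ has dimension at least $\chi(h^*T_\cX)-2$ at $h$. Near $h$, the evaluation map takes its values in a subvariety of dimension $n-c$. Finally, $\chi(h^*T_\cX)-2-(n-c)=m(h)$.
\end{proof}

\begin{rem}\label{rem:unsplit}
If a one-pointed twisted stable map of genus zero has reducible source, then its dual tree has at least two ends. By stability the map is nonconstant on each end. One of the ends does not carry the marked point, and it defines a twisted line of strictly smaller degree. Twisted lines of minimal degree therefore form a proper stack.
\end{rem}

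\section{Symmetric tensors from families of curves}\label{sec:tensors}

The next statement involves neither a group action nor the canonical class.

\begin{prop}\label{prop:tensor}
Let $Y$ be a projective manifold of dimension $n$. Let $C$ be a smooth connected projective curve with a nonzero holomorphic $1$-form $\alpha$. Let $W$ be a variety and let $\Phi\colon C\times W\to Y$ be a dominant morphism. Assume that, for every $w\in W$, the map $\Phi_w\colon C\to Y$ is not constant and $d\Phi_w$ vanishes along the divisor $\operatorname{div}\alpha$, counted with multiplicities. Then either $Y$ contains a uniruled divisor, or $H^0(Y,\mathrm{S}^mT_Y)\ne0$ for some $m\ge1$.
\end{prop}

\begin{proof}
Assume that $Y$ contains no uniruled divisor. At a general point, $d\Phi$ is surjective and is nonzero in the direction of $C$. After replacing $W$ with a subvariety, we can thus assume that $\dim W=n-1$. We then replace $W$ with a smooth projective model, so that $\Phi$ becomes a generically finite rational map. Let $U\subseteq C\times W$ be its domain of definition.

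The derivative of $\Phi$ in the direction of $C$ is a section of $\Phi^*T_Y\otimes\mathrm{pr}_1^*\Omega^1_C$ on $U$. By assumption it vanishes along $(\operatorname{div}\alpha)\times W$. Dividing it by $\alpha$, we obtain a nonzero section
$$v\in H^0(U,\Phi^*T_Y).$$

Let $Z$ be the normalization of the graph of $\Phi$, with its morphism $q\colon Z\to Y$. The complement $E:=Z\setminus U$ is the exceptional locus of $Z\to C\times W$. Each component of $E$ is covered by rational curves which are contracted in $C\times W$. These curves are not contracted by $q$, since $Z\to C\times W\times Y$ is finite. The components of $q(E)$ are therefore uniruled, and so $q(E)$ has codimension at least two.

It follows that there is an open set $Y^\circ\subseteq Y$, with complement of codimension at least two, such that $q^{-1}(Y^\circ)$ is contained in $U$ and is finite over $Y^\circ$. For $m\ge1$, the trace of $v^m$ under $q$ is a section of $\mathrm{S}^mT_Y$ on $Y^\circ$. It extends to a section $\tau_m$ on $Y$.

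Let $y\in Y$ be general, and let $v_1,\dots,v_\delta\in T_yY$ be the values of $v$ on $q^{-1}(y)$. Choose a linear form $\lambda$ on $T_yY$ with $\lambda(v_1)\ne0$. By Newton's identities, the power sums $\sum_i\lambda(v_i)^m$ for $1\le m\le\delta$ are not all zero. Hence some $\tau_m$ is nonzero.
\end{proof}

We will apply Proposition \ref{prop:tensor} to the following curves.

\begin{defn}\label{def:flat}
In Setup \ref{setup}, a nonconstant $G$-curve $f\colon C\to Y$ is \emph{Euclidean} if $f(C^G)\subset F$ and one of the following holds.
\begin{enumerate}
\item The prime $p$ is odd, $C$ has exactly three fixed points, and $\age(f)=1$.
\item We have $p=2$, and $C$ has exactly four fixed points.
\end{enumerate}
\end{defn}

Every equivariant deformation of a Euclidean curve is again Euclidean.

\begin{lemma}\label{lemma:form}
Let $f\colon C\to Y$ be a Euclidean curve. There is a nonzero holomorphic $1$-form $\alpha$, depending only on $C$ and the action of $G$, such that $df$ vanishes along $\operatorname{div}\alpha$.
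\end{lemma}

\begin{proof}
If $p=2$, then $C$ has genus one and there is nothing to prove. Let $p$ be odd, and let $c_1,c_2,c_3$ be the fixed points. Choose a coordinate $x$ on $C/G$ in which their images $x_1,x_2,x_3$ are finite. By Kummer theory, $C$ is the smooth model of
$$y^p=(x-x_1)^{a_1}(x-x_2)^{a_2}(x-x_3)^{a_3},\qquad g^*y=\zeta y,\qquad 1\le a_i\le p-1.$$
The function $y$ vanishes to order $a_i$ at $c_i$, so $\zeta=\zeta_{c_i}^{a_i}$. Since $g$ acts by $\zeta$ on the normal bundle of $F$, we have $\age(c_i)=a_i/p$. Thus $a_1+a_2+a_3=p$, and $y$ has simple poles over $x=\infty$. The form
$$\alpha:=\frac{y\,dx}{(x-x_1)(x-x_2)(x-x_3)}$$
is then regular and nonzero over $x=\infty$, and its divisor is $\sum_i(a_i-1)c_i$.

Choose coordinates at $c_i$ and at $f(c_i)$ in which the action is linear. The component of $f$ normal to $F$ is $z^{a_i}$ times a function of $z^p$, and the other components are functions of $z^p$. Hence $df$ vanishes to order at least $a_i-1$ at $c_i$.
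\end{proof}

\begin{cor}\label{cor:divisor}
In Setup \ref{setup}, assume that $Y$ is simply connected. Let $W\subseteq\Hom^G(C,Y)$ be a variety parametrizing Euclidean curves. If $C\times W\to Y$ is dominant, then $Y$ contains a uniruled divisor.
\end{cor}

\begin{proof}
Combine Lemma \ref{lemma:form}, Proposition \ref{prop:tensor} and Fact \ref{fact:kobayashi}.
\end{proof}

\section{Rational curves on the quotient}\label{sec:quotient}

\subsection{Collisions}
Let $X$ be a projective variety over an algebraically closed field and let $x\in X$. A \emph{complete family of rational curves through $x$} consists of a normal complete variety $S$, a $\PP^1$-bundle $P\to S$ with a section $\sigma$, and a morphism $\varphi\colon P\to X$ with $\varphi(\sigma)=\{x\}$. We require that the pointed maps $\varphi_s\colon(P_s,\sigma(s))\to X$ are not constant, and that each isomorphism class occurs for only finitely many $s\in S$.

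\begin{lemma}\label{lemma:collision}
Let $(S,P,\sigma,\varphi)$ be a complete family of rational curves through $x$.
\begin{enumerate}
\item We have $\dim S\le\dim X-1$.
\item Assume that the ground field is $\mathbb{C}$. Let $B$ be an effective Cartier divisor not containing $x$, of degree $d\ge1$ on the curves of the family. Let $d=d_1+\dots+d_k$ be a partition with $d-k\le\dim S$. Then there is $s\in S$ such that
$$\varphi_s^*B=d_1z_1+\dots+d_kz_k$$
for some points $z_i\in P_s$, which need not be distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma\to S$ be a nonconstant map from a smooth complete curve, and let $P_\Gamma$ be the induced ruled surface. We claim that $\varphi(P_\Gamma)$ is a surface. Otherwise it is a curve, and each fiber of $P_\Gamma\to\Gamma$ maps onto it. The preimages of two of its points other than $x$ then give, after a finite base change, two sections which are disjoint from each other and from $\sigma$. So $P_\Gamma\cong\Gamma\times\PP^1$ with $\sigma$ constant. By the rigidity lemma $\varphi_s$ does not depend on $s\in\Gamma$, a contradiction. This proves the claim. By the Hodge index theorem, every section of $P_\Gamma$ contracted by $\varphi$ has negative self-intersection.

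Assume that $\dim S\ge\dim X$. Then a nonempty fiber of $\varphi$ over a point other than $x$ contains a complete curve, and this curve is not a fiber of $P\to S$. After base change to its normalization, we get a ruled surface with two disjoint contracted sections. This is impossible, since disjoint sections have opposite self-intersections. We have proved (1).

We turn to (2). The divisor $\varphi^*B$ is finite and flat of degree $d$ over $S$, and it lies in the bundle of affine lines $P\setminus\sigma$. Its barycenter is a section of $P\setminus\sigma$. Taking this section as the origin, we identify $P\setminus\sigma$ with the total space of a line bundle $\sL$. The degree of $\sL$ on a curve $\Gamma$ as above is $-\sigma_\Gamma^2>0$. The divisor $\varphi^*B$ has an equation
$$z^d+b_2z^{d-2}+\dots+b_d=0,\qquad b_i\in H^0(S,\sL^{\otimes i}).$$
If $d=1$, or if the $b_i$ have a common zero, the conclusion holds with all the $z_i$ equal. Otherwise the $b_i$ define a morphism $b$ from $S$ to the weighted projective space $\PP(2,3,\dots,d)$. It is finite, because $\sL$ has positive degree on every curve. In particular $\dim S\le d-2$, and so $k\ge2$.

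The polynomials $\prod_i(z-z_i)^{d_i}$ with $\sum_id_iz_i=0$ and the $z_i$ not all zero form a closed subvariety of dimension $k-2$ of $\PP(2,\dots,d)$. Its codimension is $d-k\le\dim b(S)$. As $\PP(2,\dots,d)$ is a finite quotient of $\PP^{d-2}$, this subvariety meets $b(S)$.
\end{proof}

\subsection{Existence of twisted lines}
The variety $X$ of Setup \ref{setup} is uniruled, but a rational curve on it may need many stacky points to lift to $\cX$. The next lemma provides a curve which needs at most one.

\begin{lemma}\label{lemma:mori}
In Setup \ref{setup}, there exists a twisted line.
\end{lemma}

\begin{proof}
By \eqref{eq:canonical}, $K_X$ is not nef. Let $\psi\colon X\to X'$ be the contraction of a $K_X$-negative extremal ray (\cite[Theorem 3.7]{KM}). Choose a divisor $A$ on $X'$ such that $H:=-K_X+\psi^*A$ is ample. Choose also a smooth projective curve $C$ of genus $\gamma\ge2$ and a nonconstant map $C\to Y\to\cX$ whose image is contracted by $\psi$.

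Spread these data out over a finitely generated ring $R\subset\mathbb{C}$ containing $1/p$ and $\zeta$, in such a way that $\cX$ is smooth, proper and tame, and $H$ is ample. Let $k$ be an algebraic closure of the residue field at a closed point of $\operatorname{Spec}R$. We claim that $\cX_k$ carries a twisted line of $H$-degree at most $n+1$.

Composing with a power of the Frobenius morphism, we obtain $f\colon C'\to\cX_k$, where $C'$ has genus $\gamma$ and $-\deg f^*K_\cX>n\gamma$. Fix $c\in C'$. The deformations of $f$ which keep the image of $c$ in $X_k$ fixed form a space of dimension at least $-\deg f^*K_\cX-n\gamma>0$. By the quasi-finiteness in Fact \ref{fact:AV}, we get a one-parameter family of such deformations whose coarse maps $C'\to X_k$ vary. By the rigidity lemma, this family of coarse maps does not extend over a complete curve.

By Fact \ref{fact:AV}, the family therefore has a limit which is a twisted stable map with reducible source. The stable model of this source is $C'$, so it consists of $C'$ and some trees of rational curves. An end of such a tree has a single node and is not contracted. It gives a twisted line whose image is contracted by $\psi$.

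Among the twisted lines in $\cX_k$ contracted by $\psi$, let $h$ be one of minimal $H$-degree. By the argument of Remark \ref{rem:unsplit}, all maps in the connected component of $h$ in $\cK_{0,1}(\cX_k)$ have irreducible source. Lemma \ref{lemma:dimension} holds over $k$ with the same proof. Take a component through $h$ of the fiber of the evaluation map, of dimension at least $m(h)$, and cover it by a finite map from a normal variety. The coarse maps form a complete family of rational curves through $\bar h(\infty)$. Lemma \ref{lemma:collision}(1) gives $m(h)\le n-1$. Hence
$$\deg\bar h^*H=-\deg\bar h^*K_X\le n+1,$$
as claimed.

Twisted lines of $H$-degree at most $n+1$ form a stack of finite type over $R$. Its image in $\operatorname{Spec}R$ is constructible and contains all closed points. It thus contains the generic point, which proves the lemma.
\end{proof}

\section{Construction of Euclidean curves}\label{sec:preparation}

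Throughout this section we work in Setup \ref{setup} and assume that $Y$ contains no rational curve. We will show that $Y$ is covered by Euclidean curves with a fixed source. The first result reduces the number of fixed points to three.

\begin{prop}\label{prop:three}
Let $p$ be odd. If there is a nonconstant $G$-curve $f\colon C\to Y$ with $\age(f)=1$, then there is a Euclidean curve.
\end{prop}

\begin{proof}
Let $N\ge3$ be the number of fixed points of $C$, and regard $f$ as a point of $\cK_{0,N}([Y/G])$. Let $M$ be an irreducible component through this point. By \eqref{eq:chi},
$$\dim M\ge(n-1)+(N-3).$$
Consider the proper morphism $M\to\overline{M}_{0,N}$. A cyclic cover of $\PP^1$ is determined by its branch points and local monodromies. Near $f$, the fiber through $f$ therefore parametrizes equivariant maps from the fixed curve $C$. It has dimension at most $n-1$ by Lemma \ref{lemma:age}(1), applied to a fixed point of $C$. Hence $M\to\overline{M}_{0,N}$ is surjective.

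Choose a point of $M$ lying over a stable curve all of whose components have exactly three special points. It corresponds to an equivariant map $f_0\colon C_0\to Y$, where $P_0:=C_0/G$ is an $N$-pointed tree of rational curves. Each component $v$ of $P_0$ gives a $G$-curve $f_v\colon C_v\to Y$, whose fixed points lie over special points of $v$. If $f_v$ is constant, then $v$ has at least three special points by stability. If it is not, the same holds by Lemma \ref{lemma:age}(1). So $P_0$ is itself a stable pointed curve, and every component has exactly three special points.

Let $e$ be a node of $P_0$. If the preimage of $e$ in $C_0$ is a fixed point, let $c_e$ be the codimension of the fixed locus of $Y$ at its image. Otherwise set $c_e:=0$. In both cases, the invariant part of the restriction of $f_0^*T_Y$ to the preimage of $e$ has dimension $n-c_e$. The number $\chi^G$ is constant in flat families. The normalization sequence of $C_0$ and \eqref{eq:chi} thus give
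$$n-1=\chi^G(C_0,f_0^*T_Y)=\sum_v\big(n-\age(f_v)\big)-\sum_e(n-c_e).$$

Pick a component $v_0$ such that $f_{v_0}$ is not constant. For $v\ne v_0$, let $e(v)$ be the node of $v$ leading towards $v_0$. Since $P_0$ is a tree, $v\mapsto e(v)$ is a bijection onto the set of nodes. The last equality becomes
$$1=\age(f_{v_0})+\sum_{v\ne v_0}\big(\age(f_v)-c_{e(v)}\big).$$
Each term of the sum is nonnegative by Lemma \ref{lemma:age}(2). Hence $\age(f_{v_0})\le1$.

The curve $C_{v_0}$ has exactly three fixed points, and each of them satisfies $1\le\codim(c)\le\age(f_{v_0})$. So $\age(f_{v_0})=1$, and the three points are mapped to $F$. In other words, $f_{v_0}$ is Euclidean.
\end{proof}

\begin{prop}\label{prop:existence}
There exists a Euclidean curve.
\end{prop}

\begin{proof}
We proceed in four steps.

\medskip
\noindent\textit{Step 1. The $G$-curve of a twisted line.}
Let $h$ be a twisted line. The map $\pi$ is injective on the fixed locus, which contains no rational curve. So $\bar h(\PP^1)$ is not contained in $\pi(F\cup F')$. Let $C_h$ be the normalization of $\PP^1\times_XY$. It comes with a nonconstant $G$-curve $f_h\colon C_h\to Y$.

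Away from $B$, the stack $\cX$ is $[(Y\setminus F)/G]$. Thus $C_h\to\PP^1$ is \'etale over $\PP^1\setminus\bar h^{-1}(B)$, except over $\infty$ if this point is stacky. Along $F$, the map $\pi$ is locally given by $t\mapsto t^p$ in the normal direction. Let $z$ be a point of multiplicity $\mu$ in $\bar h^*B$. If $p$ divides $\mu$, then $C_h\to\PP^1$ is \'etale over $z$. Otherwise there is one fixed point over $z$. It is mapped to $F$, and its age is the fractional part of $\mu/p$.

By Lemma \ref{lemma:age}(1), $C_h$ has at least three fixed points. In particular $\deg\bar h^*B\ge2$.

\medskip
\noindent\textit{Step 2. A minimal family.}
By Lemma \ref{lemma:mori}, we can choose a twisted line $h$ of minimal degree with respect to an ample divisor on $X$. We may assume that $x:=\bar h(\infty)$ does not lie in $B$. This is automatic if $\infty$ is stacky, and otherwise we move the marked point. Set
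$$u:=u(h),\qquad d:=\deg\bar h^*B=pq+r\quad\text{with }0\le r<p.$$
By \eqref{eq:canonical} we have $m(h)=d-2+(u-d)/p$. Since this is an integer, $u\equiv r\pmod p$ and
\begin{equation}\label{eq:m}
m(h)=d-q-2+\frac{u-r}p.
\end{equation}

By Fact \ref{fact:AV}, Remark \ref{rem:unsplit} and Lemma \ref{lemma:dimension}, the deformations of $h$ which send $\infty$ to $x$ give a complete family of rational curves through $x$ of dimension at least $m(h)$. Lemma \ref{lemma:collision}(2) now yields the following statement.
\begin{itemize}
\item[$(*)$] For every partition $d=d_1+\dots+d_k$ with $k\ge q+2-(u-r)/p$, there is a twisted line $h'$ with $\bar h'^*B=\sum_id_iz_i$. Its marked point is stacky if and only if that of $h$ is.
\end{itemize}
Below, $[p]^j$ stands for $j$ parts equal to $p$. By Step 1, these parts have no effect on the fixed points of $C_{h'}$ or on their ages, even if some of the $z_i$ coincide.

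\medskip
\noindent\textit{Step 3. The point $\infty$ is not stacky.}
In this case $u=r=0$ and $q\ge1$.

If $p$ is odd, apply $(*)$ to the partition $(p-2,1,1,[p]^{q-1})$. The fixed points of $C_{h'}$ lie over $z_1,z_2,z_3$. There are at least three of them, so these points are distinct. The ages are $(p-2)/p$, $1/p$ and $1/p$, and $f_{h'}$ is Euclidean.

If $p=2$, then $q\ge2$, since otherwise $C_h$ would have at most two fixed points. Apply $(*)$ to the partition $(1,1,1,1,[2]^{q-2})$. The number of fixed points of $C_{h'}$ is even, at least three and at most four. Again $f_{h'}$ is Euclidean.

\medskip
\noindent\textit{Step 4. The point $\infty$ is stacky.}
By \eqref{eq:u} we have $r\ge1$. If $u\ge r+p$, then $(*)$ applies to the partition $(r,[p]^q)$. The curve $C_{h'}$ then has only two fixed points, over $z_1$ and $\infty$, which is impossible. Therefore $u=r$. By \eqref{eq:u} again, $r\ge2$, and in particular $p$ is odd.

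Apply $(*)$ to the partition $(r-1,1,[p]^q)$. The fixed points of $C_{h'}$ lie over $\infty$, $z_1$ and $z_2$, so these three points are distinct. The fixed point over $z_2$ has age $1/p$.

Let $\nu\colon\PP^1\to\PP^1$ be the cyclic cover of degree $p$ branched over $\infty$ and $z_1$. Let $C$ be the normalization of the pull-back of $C_{h'}\to\PP^1$ by $\nu$, and let $f\colon C\to Y$ be the induced nonconstant $G$-curve. The base change kills the ramification over $\infty$ and $z_1$, and it is \'etale over $z_2$. Hence $C$ has exactly $p$ fixed points, each of age $1/p$. Thus $\age(f)=1$, and Proposition \ref{prop:three} gives a Euclidean curve.
\end{proof}

\begin{prop}\label{prop:cover}
Let $f\colon C\to Y$ be a Euclidean curve. There is a variety $W\subseteq\Hom^G(C,Y)$ containing $f$ such that $C\times W\to Y$ is surjective.
\end{prop}

\begin{proof}
We first find a component $W$ through $f$ of dimension at least $n-1$. For $p$ odd, this follows from \eqref{eq:chi}.

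For $p=2$ we have $\age(f)=2$. Let $\mathcal{E}\to\Lambda:=\PP^1\setminus\{0,1,\infty\}$ be the Legendre family $y^2=x(x-1)(x-\lambda)$, with $G$ acting by $y\mapsto-y$. The curve $C$ is one of its fibers. A component $W$ of $\Hom^G_\Lambda(\mathcal{E},Y\times\Lambda)$ through $f$ has dimension at least $(n-2)+1$. It suffices to show that $W$ does not dominate $\Lambda$. If it did, a curve in $W$ would give a smooth projective elliptic surface with nonconstant $j$-invariant and a rational map to $Y$ which is not constant on general fibers. This map is a morphism. A fiber over a pole of $j$ has only rational components, so it is contracted. Then all fibers are contracted, a contradiction.

Let $c\in C$ be a fixed point. By Lemma \ref{lemma:age}(1), $W$ is complete and evaluation at $c$ is a finite map $W\to F$. Its image is thus a component of $F$. The image of $C\times W$ is an irreducible closed subset of $Y$ containing this divisor. It is not contained in $F$, since otherwise $f$ would factor through $C/G\cong\PP^1$. So it is all of $Y$.
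\end{proof}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $Y$ is simply connected, its canonical bundle is trivial. A suitable power of the given reflection is a reflection of prime order, so we are in Setup \ref{setup}. Assume that $Y$ contains no rational curve. By Propositions \ref{prop:existence} and \ref{prop:cover}, $Y$ is covered by a family of Euclidean curves with a fixed source. By Corollary \ref{cor:divisor}, $Y$ contains a uniruled divisor. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We use Setup \ref{setup}. Since $X$ is smooth, $F'$ is empty and $\cX=X$. By \eqref{eq:canonical} and \cite{MiyaokaMori}, $X$ is uniruled. Let $x\in X\setminus B$ be a very general point. As $Y$ is not uniruled, no rational curve in $Y$ meets $\pi^{-1}(x)$.

Consider pointed maps $(\PP^1,\infty)\to(X,x)$ of minimal positive degree with respect to an ample divisor. They cannot degenerate to stable maps with reducible source. Indeed, such a limit would have two nonconstant components, and some nonconstant component would pass through $x$. Let $h$ be one of these maps and set $d:=\deg h^*B$. The number $-\deg h^*K_X=(1-1/p)d$ is an integer, so $d=pq$. We have $q\ge1$, since otherwise $h$ would lift to $Y$. By Lemma \ref{lemma:dimension}, $h$ lies in a complete family of rational curves through $x$ of dimension at least $d-q-2$.

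Lemma \ref{lemma:collision}(2), applied to the partition $(p-2,1,1,[p]^{q-1})$, gives a member $h'$ of this family. Let $C$ be the normalization of its fiber product with $Y$. As in Step 1 of the proof of Proposition \ref{prop:existence}, the cover $C\to\PP^1$ is branched at most over $z_1,z_2,z_3$. It has no rational component, so these points are distinct. Hence $C\to Y$ is a Euclidean curve with ages $(p-2)/p$, $1/p$ and $1/p$.

By the proof of Lemma \ref{lemma:form}, and after moving the branch points to $\infty,0,1$, the curve $C$ is the smooth model of $w^p=t(t-1)$ with $g^*w=\zeta w$. This curve and its action do not depend on $x$. Completing the square shows that $C\cong C_p$.

The scheme $\Hom^G(C,Y)$ has countably many irreducible components. One of those parametrizing Euclidean curves, say $W$, therefore gives a dominant map $C\times W\to Y$. Cutting $W$ down as in the proof of Proposition \ref{prop:tensor}, we obtain (1). Assertion (2) follows from Corollary \ref{cor:divisor}.
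\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
By \cite[Theorem 1.1]{DLB}, there is a smooth morphism $a\colon X\to T$ making $(X,D)$ a toric fiber bundle, where $T$ is a projective manifold with $K_T\equiv0$ and without rational curves. The fibers of $a$ are the maximal rationally chain connected subvarieties of $X$. So every automorphism of $X$ descends to $T$. Write the given Galois morphism as $X\to Q=X/\Gamma$.

By the decomposition theorem (\cite{Beauville}), $T$ has a finite \'etale cover $T'=A\times S$, where $A$ is an abelian variety and $S$ is simply connected with trivial canonical bundle. After replacing $A$ with an \'etale cover, we may assume that $\pi_1(T')$ is a characteristic subgroup of $\pi_1(T)$. Set $X':=X\times_TT'$. The lifts to $X'$ of the elements of $\Gamma$ form a finite group $\Gamma'$ with $X'/\Gamma'=Q$. This group acts on $T'$. It also acts on $S$, because $\Aut(A\times S)=\Aut(A)\times\Aut(S)$ (see \cite{Beauville2}). The smooth morphism $b\colon X'\to S$ is equivariant.

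Suppose that $\gamma\in\Gamma'$ fixes a prime divisor $E\subset X'$ pointwise. Then $\gamma$ fixes $b(E)$ pointwise, and $b(E)$ has codimension at most one in $S$. Now $S$ contains no rational curve, so it has no reflection by Theorem \ref{thm:main}. Therefore $\gamma$ acts trivially on $S$.

Assume that $k:=\dim S>0$. Let $\omega_S$ be a nonzero $k$-form on $S$ and set $m:=|\Gamma'|$. The tensor $(b^*\omega_S)^{\otimes m}$ is invariant. It descends to a nonzero section of $(\Omega_Q^k)^{\otimes m}$ away from the branch locus of $X'\to Q$. At a general point of a ramification divisor, the stabilizer fixes that divisor pointwise, so it acts trivially on $S$. Near such a point, $b$ thus factors through a holomorphic map from an open subset of $Q$ to $S$. Our section is therefore regular in codimension one, and hence on all of $Q$. But a rationally connected manifold carries no such section (\cite[Corollary IV.3.8]{Kollar}). So $S$ is a point, and $T$ is an \'etale quotient of $A$.
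\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:galois}]
If $T$ contains no rational curve, then its tangent bundle is R-flat and Corollary \ref{cor:toric} applies to $(T,0)$. The toric fibers must be points.
\end{proof}

\end{document}
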